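\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\rmtop}{\mathrm{top}}

\begin{document}

\title[Classification of toric Gaussian DAG models]{A classification of the directed Gaussian graphical models with toric vanishing ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{d-separation, shortest trek map, toric ideal, Gr\"obner basis, safe gluing}

\begin{abstract}
We determine all directed acyclic graphs (DAGs) whose Gaussian graphical model has a toric vanishing ideal. They are the DAGs in which any two nonadjacent vertices are d-separated by at most one vertex, and we list their forbidden induced subgraphs. They are also exactly the DAGs whose vanishing ideal is generated in degree at most two, and no change of coordinates produces further toric models. For each of them the vanishing ideal equals both the shortest trek ideal and the conditional independence ideal, and it has a Gr\"obner basis of indeterminates and $2\times2$ minors with squarefree initial terms. As a consequence we prove four conjectures of Misra and Sullivant and disprove the fifth.
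\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A directed acyclic graph (DAG) $G$ determines a family of covariance matrices, its Gaussian graphical model \cite{Lau}. The polynomial relations among the entries of these matrices form the vanishing ideal $I_G$. It contains the conditional independence ideal $CI_G$, which is generated by the minors coming from d-separation. One can recover $I_G$ from $CI_G$ by saturation \cite{BKMS,RP}, but generators of $I_G$ are known only for special graphs. It is therefore natural to ask when $I_G$ is toric, and what its generators are in that case.

Sullivant \cite{Sul} showed that $I_G$ is toric and equal to $CI_G$ when $G$ is an oriented tree. Misra and Sullivant treated undirected block graphs in \cite{MS1} and took up the problem for general DAGs in \cite{MS2}. There they introduced a toric ideal $ST_G$, the \emph{shortest trek ideal}, together with three operations on DAGs: safe gluing, gluing at sinks, and adding a new sink. Their main result \cite[Thm 5.14]{MS2} says that if $G$ is a safe gluing of two DAGs satisfying $ST_{G_i}=CI_{G_i}$, then $ST_G=CI_G=I_G$. They left the characterization of the toric DAGs open and stated five conjectures about it. Later work gives general tools for deciding whether a variety becomes toric after a linear change of coordinates \cite{KV,MP}, and toric reparametrizations by means of posets, with applications to colored DAG models \cite{GKS1,GKS2}.

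In this paper we solve the characterization problem. We show that $I_G$ is toric if and only if any two nonadjacent vertices are d-separated by a set with at most one element. Equivalently, $G$ has no induced cycle of length at least four with fewer than three sinks, and none of four DAGs on four vertices as an induced subgraph. For \emph{every} such DAG, we prove that $I_G=ST_G=CI_G$ and that this ideal has a Gr\"obner basis of degree at most two with squarefree initial terms. So the conclusion of \cite[Thm 5.14]{MS2} holds in a stronger form with no gluing hypothesis. For every other DAG, $I_G$ needs a generator of degree at least three, and its variety is not even abstractly isomorphic to a toric variety. The full statement is Theorem \ref{thm:main}.

The Gr\"obner basis is built in two stages. At each vertex, the ways in which a shortest trek can pass through are described by disjoint pairs in a family of nested intervals. We straighten such pairs by a variant of the sorting method of De Loera, Sturmfels and Thomas \cite{DST}, \cite[Ch.~14]{Stu}. We then join these local solutions along the edges. This second stage adapts the coherent routes that Danilov, Karzanov and Koshevoy \cite{DKK} used to triangulate flow polytopes; see \cite{Ber} for an extension of their method to walks that need not be directed.

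The paper is organized as follows. Section \ref{sec:prelim} fixes notation and states the main theorem. Section \ref{sec:necessary} derives the combinatorial conditions from the algebraic ones. Section \ref{sec:induced} studies induced treks and proves that $I_G=ST_G$. Section \ref{sec:groebner} constructs the Gr\"obner basis and completes the proof. In Section \ref{sec:conj} we prove Conjectures 3.13, 6.1, 6.3 and 6.7 of \cite{MS2}, give a counterexample to Conjecture 6.2, and replace it with a correct recursive construction.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a DAG on $V=[n]$, numbered so that $i\to j$ implies $i<j$. We write $\pa(k)$ for the set of parents of $k$ and $N(k)$ for the set of all its neighbors. Each vertex counts as its own ancestor. Paths may use edges in either direction and do not repeat vertices. An interior vertex of a path is a \emph{collider} if both of its edges on the path point to it.

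A \emph{trek} is a path without colliders, possibly a single vertex. A trek $P$ consists of two directed paths, its \emph{sides}, which start at a common vertex $\rmtop(P)$. Two vertices are joined by a trek if and only if they have a common ancestor. Every vertex of a trek is an ancestor of one of its endpoints. In particular, if $i<j$, then a trek from $i$ to $j$ ends with an edge $k\to j$. We write $P[u,v]$ for the part of $P$ between $u$ and $v$, $|P|$ for the number of edges, and $\lambda^P=\prod_{e\in P}\lambda_e$.

Let $\cc[\Sigma]=\cc[\sigma_{ij}:1\le i\le j\le n]$, with $\sigma_{ji}=\sigma_{ij}$. The \emph{simple trek rule} is the homomorphism
\[
\phi_G:\cc[\Sigma]\to\cc[a_k,\lambda_e:k\in V,\ e\in E],\qquad
\sigma_{ij}\mapsto\sum_{P}a_{\rmtop(P)}\lambda^P,
\]
where $P$ runs over the treks between $i$ and $j$. Its kernel is the vanishing ideal $I_G$ \cite[Prop 2.3]{Sul}. The variety $X_G$ of $I_G$ is irreducible, has dimension at most $n+|E|$, and contains the identity matrix. We call $I_G$, and also $G$, \emph{toric} if $I_G$ is generated by indeterminates and binomials.

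Suppose that any two vertices joined by a trek are joined by a unique shortest trek. The \emph{shortest trek map} $\psi_G$ of \cite{MS2} sends $\sigma_{ij}$ to $a_{\rmtop(P)}\lambda^P$, where $P$ is the shortest trek between $i$ and $j$, and to $0$ if there is no trek. Its kernel is $ST_G$.

A path is \emph{blocked} by a set $C$ if it has an interior non-collider in $C$, or a collider that is not an ancestor of any vertex of $C$. For disjoint sets $A,B,C$, we say that $C$ \emph{d-separates} $A$ and $B$ if it blocks every path between them. The ideal $CI_G\subseteq I_G$ is generated by the $(|C|+1)$-minors of $\Sigma_{A\cup C,B\cup C}$ for all such triples. We use the following standard facts; see \cite{Lau,STD} and \cite[Section 2]{MS2}.

\begin{prop}\label{prop:dsep}
Let $i\ne j$ and $C\subseteq V\setminus\{i,j\}$. Then $C$ d-separates $i$ and $j$ if and only if $\det\Sigma_{\{i\}\cup C,\{j\}\cup C}\in I_G$. If $i<j$ are nonadjacent, then $\pa(j)$ d-separates them.
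\end{prop}

Grade $\cc[\Sigma]$ by $\deg\sigma_{ij}=e_i+e_j\in\zz^n$. The map $\phi_G$ is graded if we put $\deg a_k=2e_k$ and $\deg\lambda_{kl}=e_l-e_k$, so $I_G$ is $\zz^n$-homogeneous. Setting all $a_k=1$ turns $\phi_G(\sigma_{ij})$ into
\[
\rho_{ij}=\sum_P\lambda^P .
\]
All coefficients of $\rho_{ij}$ equal $1$, and $\rho_{ii}=1$. In a fixed multidegree the exponents of the $\lambda_e$ determine those of the $a_k$, so this substitution is injective on each graded piece. Proposition \ref{prop:dsep} therefore gives, for distinct $i,j,k$,
\begin{equation}\label{eq:sep}
\begin{aligned}
\emptyset\text{ d-separates $i$ and $j$}&\iff\rho_{ij}=0,\\
\{k\}\text{ d-separates $i$ and $j$}&\iff\rho_{ij}=\rho_{ik}\rho_{kj}.
\end{aligned}
\end{equation}

For an edge $e=k\to l$ we write $\sigma_e$ and $\rho_e$ for $\sigma_{kl}$ and $\rho_{kl}$. Then $\phi_G(\sigma_e)=a_k\lambda_e+(\text{terms of higher degree in }\lambda)$. Hence the homomorphism
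\begin{equation}\label{eq:theta}
\theta:\cc[a,\lambda]\to\cc[a^{\pm1},\lambda],\qquad a_k\mapsto a_k,\quad\lambda_{kl}\mapsto\phi_G(\sigma_{kl})/a_k
\end{equation}
preserves the part of lowest degree in $\lambda$, and so it is injective. In particular, the $n+|E|$ functions $\sigma_{kk}$ and $\sigma_e$ are algebraically independent on $X_G$.

A \emph{hole} is an induced cycle of length at least four in the underlying undirected graph. A \emph{sink of a hole} is a vertex to which both of its edges on the hole point.

\begin{defn}\label{defn:HPD}
We consider three conditions on $G$.
\begin{itemize}
\item[(H)] Every hole has at least three sinks.
\item[(P)] If $k\to u$ and the vertices $k,u$ have a common parent, then $\pa(k)\subseteq\pa(u)$.
\item[(D)] Two nonadjacent vertices have at most one common parent.
\end{itemize}
\end{defn}

Condition (P) says that none of $F_1,F_2,F_3$ in Figure \ref{fig:forbidden} is an induced subgraph. Given (H), condition (D) says that $F_4$ is not an induced subgraph.

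\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,scale=0.95]
\foreach \t in {1,2,3,4}{
\begin{scope}[xshift=\t*3.5cm]
\node (q\t) at (0,0) {$q$};
\node (p\t) at (1.1,0.8) {$p$};
\node (k\t) at (1.1,-0.8) {$k$};
\node (u\t) at (2.2,0) {$u$};
\node at (1.1,-1.5) {$F_{\t}$};
\draw[->] (p\t)--(k\t);
\draw[->] (p\t)--(u\t);
\draw[->] (k\t)--(u\t);
\end{scope}}
\draw[->] (q1)--(k1);
\draw[->] (q2)--(k2); \draw[->] (p2)--(q2);
\draw[->] (q3)--(k3); \draw[->] (q3)--(p3);
\draw[->] (k4)--(q4); \draw[->] (p4)--(q4);
\end{tikzpicture}
\caption{The forbidden induced subgraphs other than holes.\label{fig:forbidden}}
\end{figure}

\begin{thm}\label{thm:main}
For a DAG $G$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $I_G$ is toric.
\item Some algebraic torus acts on the variety $X_G$ with a dense orbit.
\item $I_G$ is generated in degree at most two.
\item The shortest trek map is defined and $I_G=ST_G$.
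\item Any two nonadjacent vertices are d-separated by a set with at most one element.
\item $G$ satisfies {\rm(H)}, {\rm(P)} and {\rm(D)}.
\item For some term order, $I_G$ has a Gr\"obner basis with squarefree initial terms that consists of indeterminates $\sigma_{ij}\in CI_G$ and $2\times2$ minors of matrices $\Sigma_{A\cup\{k\},B\cup\{k\}}$, where $\{k\}$ d-separates $A$ and $B$.
\end{enumerate}
When these hold, $I_G=ST_G=CI_G$, and $\cc[\Sigma]/I_G$ is normal, Cohen--Macaulay and Koszul.
\end{thm}

The action in (ii) is not assumed to be linear. Note that by (vi), induced subgraphs of toric DAGs are toric.

\section{Necessary conditions}\label{sec:necessary}

We first show that a torus action with a dense orbit can always be replaced by one that rescales the coordinates $\sigma_{ij}$. Tori in the linear symmetry group of a model were used to test the toric property in \cite{KV,MP}, and conjugacy of maximal tori was applied to Gaussian graphical models in \cite{DKZ}. The extra point here is that the $\sigma_{ij}$ have pairwise distinct multidegrees.

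\begin{prop}\label{prop:diagonal}
Let $I\subseteq\cc[\Sigma]$ be a $\zz^n$-homogeneous prime ideal with variety $X$. If a torus acts on $X$ with a dense orbit, then so does a torus that is diagonal in the coordinates $\sigma_{ij}$.
\end{prop}

\begin{proof}
Let $R=\cc[\Sigma]/I$ with its standard grading, let $\mathfrak m=R_{>0}$, and put $d=\dim X$. The $\sigma_{ij}\notin I$ form a basis of $R_1$, since their multidegrees are distinct. Thus $X$ spans the coordinate subspace $W=R_1^*$, which is also the tangent space of $X$ at $0$. Let $\Gamma\subseteq GL(W)$ be the algebraic group of linear maps preserving $X$. We claim that $\Gamma$ contains a torus of dimension $d$.

Let $T$ be the given torus. We may assume that it acts faithfully, so $\dim T=d$. Let $S$ be the identity component of the stabilizer of $0$. Then $S$ acts by graded automorphisms on $\bigoplus_t\mathfrak m^t/\mathfrak m^{t+1}=R$, which gives a homomorphism $S\to\Gamma$. The ring $R$ is spanned by weight vectors for the original action of $S$, and the lowest-degree part of such a vector has the same weight for the new action. Hence $S\to\Gamma$ is injective.

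Let $U\subseteq W$ be the tangent space at $0$ of the orbit $T\cdot0$. Then $\dim U=d-\dim S$, and $S$ acts trivially on $U$ because $T$ is commutative. Each $u\in U$ is the value at $0$ of a derivation of $R$ coming from the Lie algebra of $T$. The component of degree $-1$ of this derivation is again a derivation, and it sends each linear form $\ell$ to $\ell(u)$. So the directional derivative $\partial_u$ preserves the ideal of $X$ in $W$, and Taylor's formula gives $X+U=X$. Choose an $S$-stable complement $W'$ of $U$. Then $X=U\times(X\cap W')$, so $\Gamma$ contains the $d$-dimensional torus $(\cc^*)^{\dim U}\times S$. This proves the claim.

The rescalings $\sigma_{ij}\mapsto t_it_j\sigma_{ij}$ form a torus in $\Gamma$. Let $T'$ be a maximal torus of $\Gamma$ containing it. All maximal tori of $\Gamma$ are conjugate \cite[Cor 11.3]{Bor}, so $\dim T'\ge d$. The rescalings act on the coordinates of $W$ with distinct weights and commute with $T'$, so $T'$ is diagonal. A point of $X$ at which no coordinate of $W$ vanishes has trivial stabilizer in $T'$, and its orbit is therefore dense.
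\end{proof}

\begin{rmk}
Proposition \ref{prop:diagonal} applies equally to undirected Gaussian graphical models. It explains the computations of Kahle and Vill \cite{KV}, in which no such model became toric after a change of coordinates unless it was toric already.
\end{rmk}

\begin{prop}\label{prop:toric-sep}
In Theorem \ref{thm:main}, {\rm(ii)} implies {\rm(v)}.
\end{prop}

\begin{proof}
By Proposition \ref{prop:diagonal}, $X_G$ has a dense orbit on which each nonzero coordinate is a constant times a character of a torus of dimension at most $n+|E|$. Let $i,j$ be nonadjacent and joined by a trek. The $n+|E|+1$ characters belonging to $\sigma_{ij}$, the $\sigma_{kk}$ and the $\sigma_e$ are dependent. So on $X_G$ there is a relation
\[
\sigma_{ij}^m=c\prod_k\sigma_{kk}^{s_k}\prod_e\sigma_e^{t_e},
\]
with $c\in\cc^*$ and integer exponents that are not all zero. The $\sigma_{kk}$ and $\sigma_e$ are algebraically independent, so we may take $m>0$. Applying $\phi_G$ and setting $a_k=1$ gives $\rho_{ij}^m=c\prod_e\rho_e^{t_e}$. Comparing the parts of lowest degree, we get
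\[
\Big(\sum_{P\text{ shortest}}\lambda^P\Big)^m=c\prod_e\lambda_e^{t_e}.
\]
Hence there is only one shortest trek $P$ between $i$ and $j$. Moreover $c=1$, and $t_e$ is $m$ for $e\in P$ and $0$ otherwise. Taking $m$th roots and comparing lowest terms once more yields
\begin{equation}\label{eq:product}
\rho_{ij}=\prod_{e\in P}\rho_e .
\end{equation}
This formula is trivially true for adjacent vertices as well.

Now let $i<j$ be nonadjacent. If no trek joins them, then $\emptyset$ d-separates them. Otherwise let $k\to j$ be the last edge of the shortest trek $P$. Every trek between $i$ and $k$ avoids $j$, because $i,k<j$, and so can be extended by $k\to j$. Thus $P[i,k]$ is the shortest trek between $i$ and $k$. By \eqref{eq:product} we have $\rho_{ij}=\rho_{ik}\rho_{kj}$, and \eqref{eq:sep} finishes the proof.
\end{proof}

\begin{prop}\label{prop:quad-sep}
In Theorem \ref{thm:main}, {\rm(iii)} implies {\rm(v)}.
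\end{prop}

\begin{proof}
Choose $\zz^n$-homogeneous generators of $I_G$ of degree at most two. Let $i<j$ be nonadjacent with $\rho_{ij}\ne0$. By Proposition \ref{prop:dsep}, $I_G$ contains a determinant in which the monomial $\sigma_{ij}\prod_{k\in\pa(j)}\sigma_{kk}$ occurs. So some generator $g$ has a term dividing this monomial. Each multidegree contains at most one monomial in the diagonal entries alone, and $g$ vanishes at the identity matrix. Hence the term is divisible by $\sigma_{ij}$.

Since $\sigma_{ij}\notin I_G$, it follows that $g$ is a scalar multiple of $\sigma_{ij}\sigma_{kk}-c\,\sigma_{ik}\sigma_{kj}$ for some $k\in\pa(j)$ and $c\in\cc$. Then $\rho_{ij}=c\,\rho_{ik}\rho_{kj}$. Comparing leading coefficients in any term order gives $c=1$, and \eqref{eq:sep} applies.
\end{proof}

\begin{prop}\label{prop:sep-HPD}
In Theorem \ref{thm:main}, {\rm(v)} implies {\rm(vi)}.
\end{prop}

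\begin{proof}
If (D) fails, then two nonadjacent vertices are joined by two treks with disjoint interiors. The same is true if (H) fails: take two nonadjacent vertices of the hole that include all of its sinks. In both cases a d-separating set needs a vertex from each trek.

If (P) fails, there are edges $q\to k\leftarrow p$ and $k\to u\leftarrow p$ with $q,u$ nonadjacent. A set that d-separates $q$ and $u$ must contain $k$, in order to block $q\to k\to u$. It must then contain $p$, in order to block $q\to k\leftarrow p\to u$.
\end{proof}

\section{Induced treks}\label{sec:induced}

\emph{In Sections \ref{sec:induced} and \ref{sec:groebner} we assume that $G$ satisfies {\rm(H)}, {\rm(P)} and {\rm(D)}.} A trek is \emph{induced} if it has no chord, that is, no edge of $G$ joins two nonconsecutive vertices of it. Subpaths of induced treks are induced treks.

\begin{lemma}\label{lemma:shortcut}
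For every trek $P$ there is an induced trek with the same endpoints whose vertices all lie on $P$.
\end{lemma}

\begin{proof}
If $u\to v$ is a chord, replace $P[u,v]$ by it. Only $v$ could become a collider. In that case the edge of $P$ at $v$ outside $P[u,v]$ points to $v$. Then $P[u,v]$ is directed from $v$ to $u$ and forms a directed cycle with the chord, which is impossible. So we obtain a shorter trek, and we repeat.
\end{proof}

\begin{lemma}\label{lemma:unique}
Any two vertices are joined by at most one induced trek.
\end{lemma}

\begin{proof}
Among all pairs of distinct induced treks $P,Q$ with common endpoints, choose one with $|P|+|Q|$ minimal. Its endpoints $i,j$ are distinct and nonadjacent. If $P$ and $Q$ shared an interior vertex, then by minimality they would agree on both sides of it. So $P\cup Q$ is a cycle of length at least four whose sinks are among $i,j$. By (H) it has a chord, which must join an interior vertex of one trek to an interior vertex of the other. Say the chord is $u\to v$ with $u\in P$ and $v\in Q$. Since $v$ is not a collider, we may assume that $Q[v,j]$ is directed from $v$ to $j$.

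We claim that $u\to j$, that $v\to j$, and that $v=\rmtop(Q)$. Apply Lemma \ref{lemma:shortcut} to the directed path formed by $u\to v$ and $Q[v,j]$. This gives an induced trek $Q'$ between $u$ and $j$ with $|Q'|\le|Q|$. By minimality $Q'=P[u,j]$. These two treks share only the vertices $u$ and $j$, so $u\to j$.

Let $k$ be the neighbor of $j$ on $Q$, and let $v'$ be the last vertex of $Q[v,k]$ adjacent to $u$. If $v'\neq k$, then $u$ and $Q[v',j]$ form a hole with one sink. Therefore $u\to k$, and (P) gives $\pa(k)\subseteq\pa(j)$. The other neighbor of $k$ on $Q$ is not adjacent to $j$, so it is not a parent of $k$. Hence $k=\rmtop(Q)$, which forces $v=k$ and proves the claim.

As $v$ is the top, $Q[v,i]$ is directed as well. The same argument then gives $u\to i$ and $v\to i$. So $u$ and $v$ are common parents of $i$ and $j$, contrary to (D).
\end{proof}

Shortest treks are induced by Lemma \ref{lemma:shortcut}. Thus the induced treks are exactly the shortest treks, and $\psi_G$ is defined. The next lemma shows that they can be recognized locally.

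\begin{lemma}\label{lemma:local}
Let $v_0,\dots,v_m$ be a walk in which any three consecutive vertices form an induced trek. Then the walk is an induced trek.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $m\ge3$. Both $v_0,\dots,v_{m-1}$ and $v_1,\dots,v_m$ are induced treks. We have $v_0\ne v_m$, since only the second of these vertices is adjacent to $v_{m-1}$. If $v_0$ and $v_m$ were adjacent, we would obtain a hole whose sinks are among $v_0,v_m$, contrary to (H).
\end{proof}

\begin{lemma}\label{lemma:gate}
Let $i<j$ be nonadjacent and joined by a trek, and let $k\to j$ be the last edge of their induced trek. Then $\{k\}$ d-separates $i$ and $j$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:shortcut} and \ref{lemma:unique}, every trek between $i$ and $j$ contains $k$. So $i$ and $j$ have no common ancestor in $G-k$.

Suppose that a path between $i$ and $j$ is not blocked by $\{k\}$. It then has a collider, all its colliders are ancestors of $k$, and $k$ is not one of its non-colliders. Follow the path from $i$ to the first collider, and continue along a directed path to $k$. This shows that $i$ and some $q\in\pa(k)$ have a common ancestor in $G-k$. In the same way, $j$ and some $p\in\pa(k)$ have a common ancestor in $G-k$.

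By Lemma \ref{lemma:shortcut}, some induced trek between $p$ and $j$ avoids $k$. By Lemma \ref{lemma:unique}, the trek $p\to k\to j$ is then not induced, so $p\to j$. Now (P) gives $q\to j$. Thus $i$ and $j$ have a common ancestor in $G-k$, a contradiction.
\end{proof}

\begin{thm}\label{thm:ST}
We have $I_G=ST_G$. Moreover, each interior vertex of an induced trek d-separates its endpoints.
\end{thm}

\begin{proof}
We show that $\phi_G=\theta\circ\psi_G$, with $\theta$ as in \eqref{eq:theta}. The two maps agree on $\sigma_{ij}$ if $i$ and $j$ are equal, adjacent, or joined by no trek. In the remaining case, take $i<j$ and $k$ as in Lemma \ref{lemma:gate}. Then
\[
\phi_G(\sigma_{ij})=\phi_G(\sigma_{ik})\,\theta(\lambda_{kj})\qquad\text{and}\qquad\psi_G(\sigma_{ij})=\psi_G(\sigma_{ik})\,\lambda_{kj},
\]
so the claim follows by induction on the length of the induced trek. Since $\theta$ is injective, $\ker\phi_G=\ker\psi_G$.

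Setting all $a_k=1$ shows that \eqref{eq:product} holds for every induced trek $P$. Hence $\rho_{ij}=\rho_{ik}\rho_{kj}$ for each interior vertex $k$ of $P$, and \eqref{eq:sep} applies.
\end{proof}

\section{A Gr\"obner basis for the shortest trek ideal}\label{sec:groebner}

We identify each indeterminate $\sigma_{ij}\notin I_G$ with the induced trek between $i$ and $j$. A monomial in these indeterminates is then a multiset of induced treks.

\begin{defn}
An \emph{exchange binomial} is a nonzero binomial $\sigma_{ij}\sigma_{i'j'}-\sigma_{ij'}\sigma_{i'j}$ whose four indeterminates correspond to induced treks through a common vertex $k$.
\end{defn}

\begin{lemma}\label{lemma:exchange}
Every exchange binomial is a $2\times2$ minor of a matrix $\Sigma_{A\cup\{k\},B\cup\{k\}}$, where $\{k\}$ d-separates $A$ and $B$.
\end{lemma}

\begin{proof}
Put $A=\{i,i'\}\setminus\{k\}$ and $B=\{j,j'\}\setminus\{k\}$. For $v\in A$ and $v'\in B$, the induced trek between $v$ and $v'$ has $k$ as an interior vertex. So $v\neq v'$, and Theorem \ref{thm:ST} applies.
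\end{proof}

The \emph{word} of an induced trek $v_0,\dots,v_m$ is $0\,v_0\cdots v_m\,0$, which may be read in either direction. Here $0$ is an extra letter that marks the ends. By a \emph{subword} we mean a string of consecutive letters.

\begin{defn}
A \emph{turn at $k$} is an unordered pair of letters $u,w\in N(k)\cup\{0\}$ such that either $u,k,w$ is an induced trek, or at least one of $u,w$ is $0$. We allow $u=w=0$.
\end{defn}

By Lemma \ref{lemma:local}, a word $0\,v_0\cdots v_m\,0$ is the word of an induced trek if and only if the two letters next to each $v_t$ form a turn at $v_t$. For a monomial $f$, let $M_k(f)$ be the multiset of the turns at $k$ made by those treks of $f$ that contain $k$.

We first describe the turns at a single vertex. The argument is related to Wolk's characterization of the comparability graphs of rooted trees \cite{Wol}.

\begin{lemma}\label{lemma:intervals}
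For each vertex $k$ there are intervals $J_u=[\alpha_u,\beta_u]$, $u\in N(k)$, with all endpoints distinct, such that any two are nested or disjoint, and distinct $u,w\in N(k)$ form a turn if and only if $J_u\cap J_w=\emptyset$.
\end{lemma}

\begin{proof}
Two distinct neighbors of $k$ fail to form a turn exactly when they are adjacent or are both parents of $k$. Write $u\sqsubset w$ if $u<w$ and they do not form a turn. We claim that if $u,w\in N(k)$ form a turn, and a third neighbor $v$ forms a turn with neither of them, then $v>u$ and $v>w$.

Let $u<w$. Then $w$ is a child of $k$, so $v$ is adjacent to $w$. Suppose that $v<w$, so that $v\to w$. If $v$ is adjacent to $u$, then $u,v,w$ and $u,k,w$ are two induced treks, contrary to Lemma \ref{lemma:unique}. Otherwise $u$ and $v$ are both parents of $k$. Then $v$ is a common parent of $k$ and $w$, and (P) gives $u\to w$. This contradiction proves the claim.

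By the claim, $u\sqsubset v\sqsubset w$ implies $u\sqsubset w$, and the elements above any given element form a chain. So $\sqsubset$ is the order of a rooted forest whose roots are the maximal elements. Let $\alpha_u$ and $\beta_u$ be the times at which a depth-first search of this forest enters and leaves $u$. Comparable elements receive nested intervals, and incomparable elements receive disjoint ones.
\end{proof}

Fix such intervals for each $k$. Let $J_0$ be a single point $\alpha_0=\beta_0$ to the right of all of them. The turns at $k$ then correspond bijectively to the ordered pairs $(u,w)$ with $\beta_u\le\alpha_w$, and we write them in this way from now on. We define two \emph{local moves} on a pair of turns $(u,w),(u',w')$ at $k$.
\begin{itemize}
\item[(L1)] If $\beta_w<\beta_{u'}$ and $\beta_u\le\alpha_{u'}$, replace them by $(u,u'),(w,w')$.
\item[(L2)] If $\beta_u<\beta_{u'}$ and $\alpha_{w'}<\alpha_w$, replace them by $(u,w'),(u',w)$.
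\end{itemize}
The new pairs are turns. Indeed, $\beta_w<\beta_{u'}\le\alpha_{w'}$ in (L1), and $\beta_u<\beta_{u'}\le\alpha_{w'}<\alpha_w$ in (L2). Neither move applies to two equal turns.

\begin{lemma}\label{lemma:localunique}
Let $M$ and $M'$ be multisets of turns at $k$ that admit no local move. If each letter occurs equally often in $M$ and in $M'$, then $M=M'$.
\end{lemma}

\begin{proof}
Let $x(v)$ be the total number of occurrences of the letter $v$. Let $b(v)$ and $b'(v)$ be the numbers of its occurrences in second position in $M$ and in $M'$. We extend these functions additively to sets of letters.

Suppose that $b\ne b'$. Among the letters at which they differ, let $z$ have the largest value of $\beta_z$, and assume that $b(z)<b'(z)$. Then $z$ occurs in first position in $M$. Since (L1) does not apply,
\begin{equation}\label{eq:dagger}
(u,w)\in M\text{ and }\beta_w<\beta_z\quad\Longrightarrow\quad\beta_u>\alpha_z .
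\end{equation}
As $|M|=|M'|$, some letter $q$ has $b(q)>b'(q)$, and $\beta_q<\beta_z$ by the choice of $z$. Take a turn $(p,q)\in M$. By \eqref{eq:dagger},
\[
\alpha_z<\beta_p\le\alpha_q<\beta_z .
\]
Put $A=\{u:\beta_u\le\alpha_z\}$ and $B=\{w:J_w\supseteq J_z\}$.

If $(u,w)\in M$ with $w\in A$, then $\beta_u\le\beta_w\le\alpha_z<\beta_z$, contrary to \eqref{eq:dagger}. So the letters of $A$ occur in $M$ only in first position. Let $(u,w)\in M$ with $u\in A$. Then $\beta_w\ge\beta_z$ by \eqref{eq:dagger}. Also $\beta_u<\beta_p$, and (L2) does not apply to $(u,w),(p,q)$, so $\alpha_w\le\alpha_q<\beta_z$. Thus $J_w$ contains the right endpoint of $J_z$, and Lemma \ref{lemma:intervals} gives $w\in B$. It follows that $x(A)\le b(B)$.

On the other hand, every turn $(u,w)$ with $w\in B$ has $\beta_u\le\alpha_w\le\alpha_z$, and so $u\in A$. Applied to $M'$, this gives $b'(B)\le x(A)$. But $b(B)<b'(B)$ by the choice of $z$, a contradiction.

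Hence $b=b'$. So $M$ and $M'$ have the same multiset of first letters and the same multiset of second letters. Since (L2) does not apply, both match the first letters in increasing order of $\beta$ with the second letters in increasing order of $\alpha$. Therefore $M=M'$.
\end{proof}

A local move at $k$ lifts to monomials. Cut the two treks concerned at $k$, and reconnect the four pieces as the move prescribes. The results are induced treks by Lemma \ref{lemma:local}, and the multisets $M_l$ with $l\neq k$ are unchanged.

We need one more move, which is the exchange of \cite{DKK} in our setting. In it, letters are compared as integers.
\begin{itemize}
\item[(G)] Suppose that two treks have words $Y\,x\,Q\,y\,Z$ and $Y'\,x'\,Q\,y'\,Z'$, where $Q$ is a string of at least two vertices, and $x,x',y,y'$ are letters with $x<x'$ and $y>y'$. Replace them by $Y\,x\,Q\,y'\,Z'$ and $Y'\,x'\,Q\,y\,Z$.
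\end{itemize}
This move preserves all subwords of length three. So it produces induced treks and changes no $M_k$. It does not apply to two equal treks, since $Q$ occurs at most once in a trek and fixes the direction of reading.

\begin{lemma}\label{lemma:order}
There is a term order for which each of the moves {\rm(L1)}, {\rm(L2)} and {\rm(G)} strictly decreases a monomial.
\end{lemma}

\begin{proof}
Let $P$ be an induced trek with word $y_0y_1\cdots y_r$. Define
\[
\mu(P)=\sum\beta_u,\qquad\nu(P)=-\sum\beta_u\alpha_w,\qquad\omega_s(P)=-\sum_{t=0}^{r-s+1}y_t\,y_{t+s-1}\quad(4\le s\le n+2).
\]
The first two sums run over the turns $(u,w)$ of $P$, each computed with the intervals at its own vertex. None of these weights depends on the direction of reading. Give the indeterminates in $I_G$ weight zero, and extend the weights additively to monomials. Order monomials lexicographically by $(\deg,\mu,\nu,\omega_4,\dots,\omega_{n+2})$, and break ties with any term order.

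All moves preserve the degree. Move (L1) changes $\mu$ by $\beta_w-\beta_{u'}<0$. Move (L2) preserves $\mu$ and changes $\nu$ by $-(\beta_{u'}-\beta_u)(\alpha_w-\alpha_{w'})<0$.

Move (G) preserves $\mu$ and $\nu$. Let $Q$ have $h$ letters. The move preserves the multiset of subwords of each length $s\le h+1$, and hence the corresponding weights $\omega_s$. In length $h+2$, its only effect is to replace $xQy$ and $x'Qy'$ by $xQy'$ and $x'Qy$. So it changes $\omega_{h+2}$ by $-(x'-x)(y-y')<0$.
\end{proof}

\begin{lemma}\label{lemma:globalunique}
A multiset $f$ of induced treks that admits no move is determined by $\psi_G(f)$.
\end{lemma}

\begin{proof}
Fix a vertex $k$. The number of occurrences of $u\in N(k)$ in $M_k(f)$ is the exponent in $\psi_G(f)$ of the parameter of the edge joining $u$ and $k$. A trek through $k$ either has top $k$ or uses exactly one edge pointing to $k$, but not both. So $|M_k(f)|$ is the sum of the exponents of $a_k$ and of the $\lambda_{pk}$ with $p\in\pa(k)$. This also determines the number of occurrences of $0$. By Lemma \ref{lemma:localunique}, $\psi_G(f)$ determines every $M_k(f)$.

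For a word $Z$ with at least three letters, let $c(Z)$ be the number of treks of $f$, counted with multiplicity, whose word contains $Z$ in one of its two readings. We show by induction on the length of $Z$ that $c(Z)$ is determined. For three letters, it is the multiplicity of a turn.

Let $Q$ be a string of at least two vertices, and consider the matrix $\big(c(xQy)\big)_{x,y}$. Its row sums $c(xQ)$ and column sums $c(Qy)$ are known by induction. List its positions $(x,y)$ lexicographically, each repeated $c(xQy)$ times. Since (G) does not apply, both coordinates increase weakly along this list. So the row and column sums determine the list, and the induction is complete.

Finally, the multiplicity in $f$ of the trek $v_0,\dots,v_m$ is $c(0\,v_0\cdots v_m\,0)$.
\end{proof}

\begin{thm}\label{thm:GB}
Consider the indeterminates $\sigma_{ij}$ for which no trek joins $i$ and $j$, together with the binomials given by applying {\rm(L1)}, {\rm(L2)} or {\rm(G)} to a pair of induced treks. They form a Gr\"obner basis of $I_G$ for the order of Lemma \ref{lemma:order}. All these binomials are exchange binomials with squarefree initial terms.
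\end{thm}

\begin{proof}
Each move reconnects two distinct treks at a common vertex, and it decreases their product by Lemma \ref{lemma:order}. So it gives an exchange binomial with squarefree initial term. This binomial lies in $I_G$ by Lemma \ref{lemma:exchange}.

A monomial that is divisible by none of the initial terms is a multiset of induced treks admitting no move. By Lemma \ref{lemma:globalunique}, $\psi_G$ maps such monomials to distinct nonzero monomials. They are therefore linearly independent modulo $\ker\psi_G=I_G$. Hence the listed initial terms generate the initial ideal of $I_G$.
\end{proof}

\begin{ex}
Let $G$ have edges $1\to2$, $2\to3$, $2\to4$ and $3\to4$. At $k=2$ we may take $J_1=[1,2]$, $J_4=[3,6]$, $J_3=[4,5]$ and $J_0=\{7\}$. Move (L1) applies to the pairs $(1,3),(0,0)$ and $(1,4),(0,0)$ and $(1,3),(4,0)$. It gives the Gr\"obner basis
\[
\underline{\sigma_{13}\sigma_{22}}-\sigma_{12}\sigma_{23},\qquad
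\underline{\sigma_{14}\sigma_{22}}-\sigma_{12}\sigma_{24},\qquad
\underline{\sigma_{13}\sigma_{24}}-\sigma_{14}\sigma_{23}.
\]
\end{ex}

We now drop the standing assumption on $G$ and prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The kernel of a monomial map is toric, so (iv) implies (i). The variety of a prime binomial ideal is the closure of a torus orbit \cite{ES}, so (i) implies (ii). Propositions \ref{prop:toric-sep} and \ref{prop:sep-HPD} and Theorem \ref{thm:ST} give (ii)$\Rightarrow$(v)$\Rightarrow$(vi)$\Rightarrow$(iv). Theorem \ref{thm:GB} and Lemma \ref{lemma:exchange} give (vi)$\Rightarrow$(vii). Clearly (vii) implies (iii), and (iii) implies (v) by Proposition \ref{prop:quad-sep}.

By (vii) we have $I_G\subseteq CI_G$, so the two ideals are equal. A homogeneous toric ideal with a squarefree initial ideal defines a normal semigroup ring \cite[Prop 13.15]{Stu}, and normal affine semigroup rings are Cohen--Macaulay \cite{Hoc}. An algebra defined by a quadratic Gr\"obner basis is Koszul \cite{Fro}.
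\end{proof}

\section{The conjectures of Misra and Sullivant}\label{sec:conj}

Two of the conjectures are contained in Theorem \ref{thm:main}.

\begin{cor}[Conjectures 6.1 and 6.3 of \cite{MS2}]
The ideal $I_G$ is toric if and only if $I_G=ST_G$. If two nonadjacent vertices cannot be d-separated by fewer than two vertices, then $I_G$ is not toric.
\end{cor}

The other three involve gluing. Let $G$ be a clique sum of its induced subgraphs $G_1$ and $G_2$, with vertex sets $V_1$ and $V_2$, along $C=V_1\cap V_2$. Let $c\in C$, and put $D=C\setminus\{c\}$, $A=V_1\setminus D$ and $B=V_2\setminus D$. The sum is a \emph{safe gluing} \cite[Def 3.8]{MS2} if the following hold.
\begin{itemize}
\item[(S1)] Either $c$ lies on the $A$-side of every trek from $A$ to $B$, or it lies on the $B$-side of every such trek. (The top lies on both sides.)
\item[(S2)] No trek from $A$ to $B$ contains a vertex of $D$.
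\end{itemize}

\begin{cor}[Conjecture 3.13 of \cite{MS2}]\label{cor:safe}
If $G$ is a safe gluing of two toric DAGs, then $G$ is toric, and hence $I_G=ST_G=CI_G$.
\end{cor}

\begin{proof}
We check (H), (P) and (D). Removing a clique cannot disconnect a hole, so every hole lies in $G_1$ or in $G_2$. This gives (H).

Suppose that two nonadjacent vertices have two common parents. If both vertices lie in the same $V_t$, then one of them is outside $C$, so the parents lie in $V_t$ too. This contradicts (D) for $G_t$. Otherwise both parents lie in $C$, and one of them lies in $D$, contrary to (S2).

Suppose that (P) fails, with $q\to k\leftarrow p$ and $k\to u\leftarrow p$, and with $q,u$ nonadjacent. We may assume that the triangle $p,k,u$ lies in $G_2$. The four vertices do not all lie in one $G_t$. So $q\in V_1\setminus C$, $k\in C$, and at least one of $p,u$ lies in $V_2\setminus C$.

If $k=c$, then $c$ is only on the $B$-side of the trek $q\to c$. One of $c\leftarrow p$ and $c\leftarrow p\to u$ is a trek from $A$ to $B$ on which $c$ is only on the $A$-side. This contradicts (S1). If $k\in D$, then (S2) applied to $q\to k\to u$ gives $u\in D$. By (S2) again, neither $k\to c$ nor $u\to c$ is an edge. So $c$ is a common parent of $k$ and $u$, and the vertices $q,c,k,u$ violate (P) in $G_1$.
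\end{proof}

\begin{rmk}
Call a clique sum \emph{trek-free} if no trek joins $V_1\setminus C$ to $V_2\setminus C$. A remark after \cite[Def 3.8]{MS2} also counts trek-free sums as safe gluings. Corollary \ref{cor:safe} does not extend to all of these, and neither does \cite[Thm 5.14]{MS2}. The non-toric DAG $F_1$ is a trek-free sum of the path $q\to k\to u$ and the triangle $p,k,u$. Trek-free sums are needed in the next statement, as $1\to3\leftarrow2$ shows.
\end{rmk}

\begin{cor}[Conjecture 6.7 of \cite{MS2}]
Let $G$ be a toric DAG whose underlying graph is chordal and not complete. Then $G$ is a safe gluing or a trek-free clique sum of two smaller toric DAGs.
\end{cor}

\begin{proof}
Induced subgraphs of $G$ are toric, so we only need to find the decomposition. In a chordal graph, every minimal set separating two nonadjacent vertices is a clique \cite{Dir}. If $G$ has no induced trek of length two, then no trek joins two nonadjacent vertices, and any such separator gives a trek-free sum.

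Otherwise let $c$ be the largest vertex that is the middle of an induced trek $u,c,w$, and say $c\to w$. Let $C$ be a minimal set separating $u$ from $w$. It is a clique containing $c$. Put $D=C\setminus\{c\}$, and let $K_u$ and $K_w$ be the components of $G-C$ containing $u$ and $w$. Each vertex of $C$ has a neighbor in both.

Chordality has two consequences for $K\in\{K_u,K_w\}$. First, the neighbors of $c$ in $K$ induce a connected graph, because every vertex of an induced path in $K$ between two of them is adjacent to $c$. Second, some vertex of $K$ is adjacent to all of $C$. To see this, take $x\in K$ with the most neighbors in $C$. If $x$ is not adjacent to some $v\in C$, follow a shortest path in $K$ from $x$ to a neighbor of $v$. As there are no holes, its last vertex is adjacent to all neighbors of $x$ in $C$ as well as to $v$, a contradiction.

Suppose that $K_w$ contains a parent of $c$. It also contains the child $w$, so by the first fact it contains a parent and a child of $c$ that are adjacent. By (P), every parent of $c$ is adjacent to that child, so $K_u$ contains no parent of $c$. Thus one of the two components, say $K$, contains no parent of $c$. Call the other one $K'$.

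Choose $x\in K$ and $x'\in K'$ adjacent to all of $C$. Since $c\to x$, the path $x',c,x$ is an induced trek. By Lemma \ref{lemma:unique}, each $d\in D$ satisfies $x'\to d\leftarrow x$, and so $d>c$. A child of $d$ outside $D$ would lie outside $C$, and so it would be nonadjacent to $x$ or to $x'$. Then $d$ would be the middle of an induced trek, contrary to the choice of $c$. So $D$ contains all descendants of its vertices, and every trek with both endpoints outside $D$ avoids $D$.

Put $V_1=V\setminus K$ and $V_2=K\cup C$. Then (S2) holds. Every trek from $A$ to $B$ contains $c$, and its part after $c$ lies in $K$. Since $K$ contains no parent of $c$, this part is directed away from $c$. Thus $c$ is on the $B$-side, and (S1) holds.
\end{proof}

Conjecture 6.2 of \cite{MS2} asserts that a toric DAG which is not complete arises from smaller toric DAGs by one of three operations. These are a safe gluing, a union of two DAGs whose common vertices are sinks of both, and the addition of a new sink joined to all other vertices. This conjecture is false.

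\begin{ex}\label{ex:counter}
Let $G$ be the DAG on $[8]$ with sources $1,2,3$ and
\[
\pa(4)=\{1,2\},\quad\pa(5)=\{2,3\},\quad\pa(6)=\{1,3\},\quad\pa(7)=\{1,2,4\},\quad\pa(8)=\{2,3,5\}.
\]
Its underlying graph is obtained from the hexagon $1,4,2,5,3,6$ by adding an adjacent twin $7$ of $4$ and an adjacent twin $8$ of $5$. Every hole is a hexagon with three sinks. The only edges whose ends have a common parent are $4\to7$ and $5\to8$, and they satisfy (P). Condition (D) is clear from the list of parents. So $G$ is toric.

Every clique lies within two consecutive classes of the cyclic sequence
\[
\{1\},\ \{4,7\},\ \{2\},\ \{5,8\},\ \{3\},\ \{6\},
\]
so its removal leaves a connected graph. Hence $G$ is not a clique sum of smaller DAGs of any kind. The sinks of $G$ are $6,7,8$, and none of them is adjacent to all other vertices. Finally, $G-S$ is connected for every set $S$ of sinks. If $G$ is a union of two DAGs that meet in $S$, then $G-S$ lies in one of them. That DAG contains every edge, and so it equals $G$.
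\end{ex}

A single, more flexible operation does generate all toric DAGs. Call a set $A$ of vertices of a DAG $H$ \emph{gated} if, for each vertex $i\notin A$, either no trek joins $i$ to $A$, or there is a $k\in A$ such that $\{k\}$ d-separates $i$ from $A\setminus\{k\}$.

\begin{thm}
Let $G$ be obtained from $H$ by adding a sink $s$ with parent set $A$. Then $G$ is toric if and only if $H$ is toric and $A$ is gated in $H$. Hence the toric DAGs are exactly those built from a single vertex by repeatedly adding a sink with a gated parent set.
\end{thm}

\begin{proof}
Number $s$ last. For $i,j\in V(H)$, the polynomial $\rho_{ij}$ is the same in $G$ and in $H$, and $\rho_{is}=\sum_{p\in A}\rho_{ip}\lambda_{ps}$. Let $i\in V(H)\setminus A$. Then $\rho_{is}=0$ if and only if $\rho_{ip}=0$ for all $p\in A$. For $k\in A$ we have
\[
\rho_{is}-\rho_{ik}\rho_{ks}=\sum_{p\in A\setminus\{k\}}(\rho_{ip}-\rho_{ik}\rho_{kp})\lambda_{ps}.
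\]
By \eqref{eq:sep}, $\{k\}$ therefore d-separates $i$ from $s$ in $G$ if and only if it d-separates $i$ from $A\setminus\{k\}$ in $H$.

If $H$ is toric and $A$ is gated, it follows that $G$ satisfies condition (v) of Theorem \ref{thm:main}. Conversely, if $G$ is toric, then so is its induced subgraph $H$. By Lemma \ref{lemma:gate}, each $i\in V(H)\setminus A$ that is joined to $s$ by a trek is d-separated from $s$ by a parent of $s$. So $A$ is gated.
\end{proof}

\end{document}
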